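\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{notation}[theorem]{\indent\sc Notation}

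\begin{document}

\title[On the functor of a toric stack]{A note on the functor of a toric Deligne-Mumford stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perroni's theorem: $\bD$-collections form a
separated smooth Deligne-Mumford stack, its coarse moduli space is the toric
variety of the fan, and it is the stack of Borisov, Chen and Smith when the
rays span. All these assertions are read off from one normal form for
collections. No property of toric stacks is assumed, and the quotient
construction of toric varieties is not used.
\end{abstract}

\maketitle

\section{Introduction}

Homogeneous coordinates describe the points of a projective space with values
in any scheme, provided that one reads them as sections of a line bundle.
Cox \cite{Cox} found the corresponding description for a smooth toric variety,
with one line bundle and one section for each ray of the fan. For a simplicial
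fan such collections may have automorphisms, and they form an orbifold. This is
due to D\"urr and Halic (as reported in \cite{Per}) and to Iwanari \cite{Iw}.
Perroni added further line bundles, which account for a generic stabilizer.
He proved that the resulting $\bD$-collections form a separated smooth
Deligne-Mumford stack with the toric variety as coarse moduli space, and that
for a fan whose rays span this is the quotient stack $[Z/G]$ of Borisov, Chen
and Smith \cite[Theorem 2.6]{Per}.

Our purpose is to give a simpler proof of this result (Theorem \ref{main}).
The proofs that we know first identify the stack with a global quotient. They
then need to know that the action of $G$ on $Z$ is proper and that the toric
variety is its geometric quotient. We avoid both of these steps. For any set
$I$ of rays, we put in normal form the collections whose sections outside $I$
vanish nowhere (Proposition \ref{normal}). When $I$ consists of all the rays,
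this gives $[Z/G]$. When $I$ consists of the rays of one cone, the same
statement gives the quotient of a smooth affine variety by a \emph{finite}
group. A monomial formula defines a map to the toric variety, and these finite
quotients are the preimages of its affine charts. The geometric assertions
follow at once, whether or not the rays span.

The normalizations that we use go back to Cox \cite{Cox}, and the closest
argument for stacks is that of Iwanari \cite{Iw}. The proof is in Section 2.
In Section 3 we say what is taken from earlier work and which steps have been
removed.

\medskip

\noindent\textit{Notation}. Schemes are over $\IC$, and stacks are taken for
the \'etale topology. As in \cite{Per}, the symbol $\bD$ stands for
\begin{enumerate}[\upshape (i)]
\item a lattice $N$, with dual $M$, and a simplicial fan $\Delta$ in
$N_{\IQ}$, with set of rays $\Delta(1)$;
\item a nonzero vector $a_\rho\in\rho\cap N$ on each ray $\rho$;
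\item integers $r_i\geq 1$ and $b_{i\rho}$, for $1\leq i\leq R$ and
$\rho\in\Delta(1)$.
\end{enumerate}
The condition $a_\rho\neq0$ is tacit in \cite{Per}; without it some
automorphism groups are infinite. We write $\sigma(1)$ for the set of rays of a
cone $\sigma\in\Delta$. The toric variety of $\Delta$ and $N$ is denoted by
$X$, its affine charts by $U_\sigma=\Spec\IC[\sigma^\vee\cap M]$, and the
monomial with exponent $m$ by $\chi^m$.

\section{$\bD$-collections}

We begin with the two categories that the theorem compares.

\begin{definition}[\cite{Per}]\label{coll}
A \textit{$\bD$-collection} on a scheme $Y$ consists of line bundles $L_\rho$
and $M_i$ on $Y$, sections $u_\rho\in H^0(Y,L_\rho)$, and isomorphisms
\[
c_m:\ot_\rho L_\rho^{\ot\lan m,a_\rho\ran}\to\cO_Y,\qquad
d_i:\bigl(\ot_\rho L_\rho^{\ot b_{i\rho}}\bigr)\ot M_i^{\ot r_i}\to\cO_Y,
\]
where $\rho\in\Delta(1)$, $m\in M$ and $1\leq i\leq R$. We require that
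$c_m\ot c_{m'}=c_{m+m'}$, and that for each $y\in Y$ the rays $\rho$ with
$u_\rho(y)=0$ lie in a common cone of $\Delta$.

A \textit{morphism} from a collection $E'$ on $Y'$ to a collection $E$ on $Y$
is a map $f:Y'\to Y$, together with isomorphisms from the line bundles of $E'$
to those of $f^*E$ which respect the $u_\rho$, the $c_m$ and the $d_i$.
\end{definition}

The resulting category $\cC_{\bD}$ is a stack, because line bundles and maps
between them satisfy \'etale descent and the two requirements are local.

\begin{definition}\label{quot}
Let $I\subset\Delta(1)$. We denote by $Z_I\subset\IA^I$ the open set of points
$z$ such that the rays $\rho\in I$ with $z_\rho=0$ lie in a common cone of
$\Delta$. Define $\alpha_I:M\oplus\IZ^R\to\IZ^I\oplus\IZ^R$ by
\begin{equation}\label{alpha}
\alpha_I(m,l)=\Bigl(\bigl(\lan m,a_\rho\ran+{\textstyle\sum_i}\,
l_ib_{i\rho}\bigr)_{\rho\in I},\ (r_il_i)_i\Bigr),
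\end{equation}
and let $G_I:=\Hom(\coker\alpha_I,\IC^*)$ be the diagonalizable group with
character group $\coker\alpha_I$. Explicitly, $G_I$ consists of the
$(\gamma,\delta)\in(\IC^*)^I\times(\IC^*)^R$ such that
\begin{equation}\label{group}
\prod_{\rho\in I}\gamma_\rho^{\lan m,a_\rho\ran}=1\quad(m\in M),\qquad
\delta_i^{r_i}\prod_{\rho\in I}\gamma_\rho^{b_{i\rho}}=1\quad(1\leq i\leq R).
\end{equation}
It acts on $Z_I$ by $z_\rho\mapsto\gamma_\rho z_\rho$.
\end{definition}

If the rays span $N_\IQ$, then $\bD$ determines the stacky fan
\[
\bS:=\Bigl(N\oplus{\textstyle\bigoplus_i}\,\IZ/r_i,\ \Delta,\
\{(a_\rho,\overline{b_{1\rho}},\dots,\overline{b_{R\rho}})\}_\rho\Bigr).
\]
Its group is the cokernel of $Q:\IZ^R\to N\oplus\IZ^R$,
$e_i\mapsto(0,r_ie_i)$, and its vectors are lifted by
$B:\IZ^{\Delta(1)}\to N\oplus\IZ^R$,
$e_\rho\mapsto(a_\rho,b_{1\rho},\dots,b_{R\rho})$. The dual of $[B\,Q]$ is
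$\alpha_{\Delta(1)}$. Thus the definition of the toric stack of $\bS$ in
\cite[Sections 2 and 3]{BCS} reads
\[
\cX_{\bS}=[Z_{\Delta(1)}/G_{\Delta(1)}].
\]

\begin{example}
Take the data of \cite[Example 2.5]{Per}: $N=\IZ$, two rays with $a_\rho=-3$
and $a_\tau=2$, and $R=1$, $r_1=2$, $b_{1\rho}=0$, $b_{1\tau}=1$. Then
$G_{\{\rho,\tau\}}=\{(t^4,t^6,t^{-3})\mid t\in\IC^*\}$, so $\cX_{\bS}$ is the
weighted projective stack $\IP(4,6)$. The groups $G_{\{\rho\}}$ and
$G_{\{\tau\}}$ are cyclic of orders $6$ and $4$. They are the groups of its two
usual charts.
\end{example}

\begin{theorem}[Perroni]\label{main}
The stack $\cC_{\bD}$ is smooth, separated and Deligne-Mumford, and $X$ is its
coarse moduli space. If the rays of $\Delta$ span $N_\IQ$, then
$\cC_{\bD}\cong\cX_{\bS}$.
\end{theorem}

As usual, a map from a stack to a scheme is a coarse moduli space if it is
bijective on isomorphism classes of points over algebraically closed fields,
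and if every map from the stack to an algebraic space factors uniquely through
it. We shall use the following textbook facts.

\begin{enumerate}[\upshape (a)]
\item Let a linear algebraic group $G$ act on a variety $V$. Then $[V/G]$ is
the stackification of the prestack whose fiber over $Y$ is the groupoid of the
action of $G(Y)$ on $V(Y)$. Hence a morphism from this prestack to a stack
$\cS$ which is fully faithful, and \'etale locally essentially surjective,
induces an isomorphism $[V/G]\cong\cS$ \cite[Chapter 3]{LMB}.

\item If $G$ is finite and $V=\Spec A$ is a smooth affine variety, then $[V/G]$
is a separated smooth Deligne-Mumford stack, and $[V/G]\to\Spec A^G$ is a coarse
moduli space (\cite{KM}; see also \cite[Section 6.2 and Chapter 11]{Ol}).

\item The variety $X$ is separated, and
$U_\sigma\cap U_{\sigma'}=U_{\sigma\cap\sigma'}$. Every face $\tau$ of $\sigma$
is of the form $\sigma\cap m^\perp$ with $m\in\sigma^\vee\cap M$, and then
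$U_\tau$ is the locus $\chi^m\neq0$ in $U_\sigma$
\cite[Sections 1.2--1.4]{Ful}.
\end{enumerate}

\begin{notation}
For $I\subset\Delta(1)$, let $\cC_I\subset\cC_{\bD}$ be the open substack of
collections such that $u_\rho$ vanishes nowhere for all $\rho\notin I$. Put
\[
I^\perp:=\{m\in M\mid\lan m,a_\rho\ran=0\text{ for all }\rho\in I\}.
\]
The group $M/I^\perp$ embeds in $\IZ^I$, so it is free, and we may fix a
splitting $M=K_I\oplus I^\perp$. We call a collection on $Y$
\textit{$I$-normal} if all its line bundles are equal to $\cO_Y$ and
\[
u_\rho=1\quad(\rho\notin I),\qquad c_m=1\quad(m\in K_I),\qquad
d_i=1\quad(1\leq i\leq R).
\]
The remaining data are the functions $(u_\rho)_{\rho\in I}$ and the
homomorphism $c:I^\perp\to H^0(Y,\cO_Y^*)$. So the $I$-normal collections on
$Y$ are exactly the $Y$-points of
\[
V_I:=Z_I\times\Spec\IC[I^\perp].
\]
We let $G_I$ act on $V_I$ through the first factor.
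\end{notation}

\begin{proposition}\label{normal}
For every $I\subset\Delta(1)$, the inclusion of the $I$-normal collections
induces an isomorphism $[V_I/G_I]\cong\cC_I$.
\end{proposition}

\begin{proof}
Write $(u,c,d)$ for a collection on $Y$ whose line bundles are all $\cO_Y$. By
definition, an isomorphism $(u,c,d)\to(u',c',d')$ over $Y$ is a family of units
$\gamma_\rho$, $\delta_i$ such that
\begin{equation}\label{change}
u'_\rho=\gamma_\rho u_\rho,\qquad
c_m=c'_m\prod_\rho\gamma_\rho^{\lan m,a_\rho\ran},\qquad
d_i=d'_i\,\delta_i^{r_i}\prod_\rho\gamma_\rho^{b_{i\rho}}.
\end{equation}
Suppose that both collections are $I$-normal. For $\rho\notin I$ the first
equation says that $\gamma_\rho=1$. For $m\in I^\perp$ the second then says that
$c_m=c'_m$, so that $c=c'$. What is left of \eqref{change} is \eqref{group},
together with $u'_\rho=\gamma_\rho u_\rho$ for $\rho\in I$. Thus the
isomorphisms between two $I$-normal collections are the elements of $G_I(Y)$
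which carry one point of $V_I(Y)$ to the other. This identification respects
composition and pull-back.

By (a), it remains to make any object of $\cC_I$ isomorphic, \'etale locally,
to an $I$-normal one. Trivialize its line bundles locally, using $u_\rho$ as the
trivialization when $\rho\notin I$. We obtain a collection $(u,c,d)$ with
$u_\rho=1$ for $\rho\notin I$. Consider the homomorphism
\[
h:K_I\oplus\IZ^R\to H^0(Y,\cO_Y^*),\qquad
(m,l)\mapsto c_m\prod_id_i^{\,l_i}.
\]
The kernel of $\alpha_I$ is $I^\perp\oplus0$, so $\alpha_I$ embeds
$K_I\oplus\IZ^R$ in $\IZ^I\oplus\IZ^R$. By the elementary divisor theorem, it
sends a suitable basis to positive multiples of part of a basis. Therefore $h$
extends to $\IZ^I\oplus\IZ^R$ once we adjoin roots of finitely many units, which
is an \'etale cover. Let $\gamma_\rho$ ($\rho\in I$) and $\delta_i$ be the values
of the extension on the standard basis, and put $\gamma_\rho=1$ for
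$\rho\notin I$. Then $c_m=\prod_\rho\gamma_\rho^{\lan m,a_\rho\ran}$ for
$m\in K_I$, and $d_i=\delta_i^{r_i}\prod_\rho\gamma_\rho^{b_{i\rho}}$. So the
collection $(u',c',d')$ defined by \eqref{change} is $I$-normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the rays span and $I=\Delta(1)$, then $I^\perp=0$, and Proposition
\ref{normal} says that $\cX_{\bS}\cong\cC_{\bD}$. We now prove the other
assertions, for an arbitrary $\bD$. Write $\cC_\sigma:=\cC_{\sigma(1)}$. By
Definition \ref{coll} these open substacks cover $\cC_{\bD}$, and
$\cC_\sigma\cap\cC_{\sigma'}=\cC_{\sigma\cap\sigma'}$.

\medskip

\noindent\textit{Step 1. The map to $X$.} Given an object of $\cC_\sigma$ over
$Y$ and $m\in\sigma^\vee\cap M$, put
\begin{equation}\label{xm}
x_m:=c_m\bigl(\ot_\rho u_\rho^{\ot\lan m,a_\rho\ran}\bigr)\in H^0(Y,\cO_Y).
\end{equation}
This makes sense because negative exponents occur only for
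$\rho\notin\sigma(1)$, where $u_\rho$ is invertible. The $x_m$ are compatible
with morphisms of collections, and they satisfy $x_0=1$ and
$x_{m+m'}=x_mx_{m'}$. Hence $\chi^m\mapsto x_m$ defines a morphism
$\pi_\sigma:\cC_\sigma\to U_\sigma$. As \eqref{xm} does not involve $\sigma$,
the map $\pi_\sigma$ restricts to $\pi_\tau$ for each face $\tau$ of $\sigma$.
So the $\pi_\sigma$ glue to a morphism $\pi:\cC_{\bD}\to X$.

If $\tau=\sigma\cap m^\perp$ as in (c), then $x_m$ is nonzero exactly where all
the $u_\rho$ with $\rho\in\sigma(1)\setminus\tau(1)$ are nonzero. That is,
$\pi_\sigma^{-1}(U_\tau)=\cC_\tau$. It follows that
$\pi^{-1}(U_\sigma)\cap\cC_{\sigma'}
=\pi_{\sigma'}^{-1}(U_{\sigma\cap\sigma'})=\cC_\sigma\cap\cC_{\sigma'}$
for all $\sigma'\in\Delta$, and so
\begin{equation}\label{preimage}
\pi^{-1}(U_\sigma)=\cC_\sigma.
\end{equation}

\medskip

\noindent\textit{Step 2. One cone.} Apply Proposition \ref{normal} with
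$I=\sigma(1)$. The $a_\rho$ with $\rho\in I$ are linearly independent and the
$r_i$ are nonzero, so $\alpha_I\ot\IQ$ is surjective and $G_I$ is finite.
Moreover $Z_I=\IA^I$, so $V_I=\Spec A$ is smooth and affine. The monomials
\[
c_n\prod_{\rho\in I}u_\rho^{k_\rho}\qquad(n\in I^\perp,\ k\in\IZ_{\geq0}^I)
\]
form a basis of $A$, and $G_I$ acts on such a monomial by the class of $(k,0)$
in $\coker\alpha_I$. If $\alpha_I(m,l)=(k,0)$, then $l=0$ by \eqref{alpha}. So
the monomial is invariant if and only if
$k=(\lan m,a_\rho\ran)_{\rho\in I}$ for some $m\in M$. Such an $m$ lies in
$\sigma^\vee$, and it is unique if we require its component in $I^\perp$ to be
$n$. The monomial is then $x_m$, and every $m\in\sigma^\vee\cap M$ occurs in
this way. Hence $\pi_\sigma$ identifies $\IC[\sigma^\vee\cap M]$ with
$A^{G_I}$. By (b), $\cC_\sigma$ is a separated smooth Deligne-Mumford stack and
$\pi_\sigma$ is a coarse moduli space.

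\medskip

\noindent\textit{Step 3. Conclusion.} Being covered by the $\cC_\sigma$, the
stack $\cC_{\bD}$ is smooth and Deligne-Mumford. Each $\pi_\sigma$ is separated,
since $\cC_\sigma$ is, and is bijective on isomorphism classes of geometric
points. By \eqref{preimage}, $\pi$ has the same two properties. Since $X$ is
separated, so is $\cC_{\bD}$. Finally, let $f:\cC_{\bD}\to W$ be a morphism to an
algebraic space. For each $\sigma$ there is a unique $g_\sigma:U_\sigma\to W$
with $g_\sigma\circ\pi_\sigma=f|_{\cC_\sigma}$. By uniqueness, both $g_\sigma$
and $g_{\sigma'}$ restrict to $g_{\sigma\cap\sigma'}$. They therefore glue to a
unique $g:X\to W$ with $g\circ\pi=f$.
\end{proof}

\section{Relations with earlier proofs}

The ingredients of Proposition \ref{normal} have the following sources. For a
smooth fan, Cox rescales trivializations so as to have $c_m=1$ in the proof of
\cite[Theorem 1.1]{Cox}. In \cite[Remark 1.2]{Cox} he sketches how setting
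$u_\rho=1$ outside a cone yields affine charts of his functor. The case $R=0$,
$I=\Delta(1)$ of the proposition is proved in the same way as here by Iwanari
\cite[Section 1]{Iw}, including the splitting of $M$. Charts with finite groups
are classical for simplicial toric varieties \cite[Section 2.2]{Ful}, and for
$\cX_{\bS}$ they are derived from the global quotient in
\cite[Proposition 4.3]{BCS}. The computation of invariant monomials in Step 2 is
the usual one, as in \cite{Ful} and \cite{Cox2}. What we add is to let $I$ vary,
so that a single computation gives both the global presentation and the finite
charts, and to deduce the whole theorem from it by means of \eqref{preimage}.

This removes the following parts of the proof in \cite{Per}.
\begin{enumerate}[\upshape (i)]
\item The functor $\cX_{\bS}\to\cC_{\bD}$ is built there from associated
bundles, and two lemmas on principal bundles show that it is an equivalence.
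Here it is an inclusion, and only the equations \eqref{change} are examined.

\item Separatedness and the Deligne-Mumford property are quoted from
\cite{BCS}. They rest on the finiteness of $Z\times G\to Z\times Z$
\cite[Lemma 3.1]{BCS}, which is proved by an integrality argument for each pair
of cones. Here the groups of the charts are finite, and the classical
separatedness of $X$ suffices.

\item The coarse moduli space is quoted from \cite[Proposition 3.7]{BCS}. That
proof requires $X$ to be a universal geometric quotient of $Z$ by $G$, and it
leaves to the reader the necessary extension of \cite[Theorem 2.1]{Cox2}. Here
we take only the invariants of a finite group on an affine variety.

\item A fan whose rays do not span is reduced to one whose rays do by a
separate argument. Here no such reduction is made.
\end{enumerate}
For $R=0$, Iwanari's proof also goes through analogues of (ii) and (iii): he
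studies the diagonal of the global quotient and adapts Cox's quotient theorem.
Geraschenko and Satriano \cite[Theorem 7.7]{GS} extend the description by
collections to smooth toric Artin stacks. Their theorem generalizes the last
assertion of Theorem \ref{main}; to obtain the other assertions from it one
still has to establish the geometric properties of the quotient.

\end{document}
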